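# The size of the gaps between classes of matrix monotone functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Ji and Tomiyama proved that there are matrix monotone functions of order $n$ that are not matrix monotone of order $n+1$. We determine the width of this gap up to a power of $n$. On a compact interval, the largest uniform distance from an $n$-monotone function of norm at most one to the $(n+1)$-monotone functions is $n^{O(1)}e^{-8Gn/\pi}$, where $G$ is Catalan's constant. The largest distance to the operator monotone functions obeys the same law, which gives a quantitative Loewner theorem with the optimal exponential rate. The same results hold for matrix convex functions.

## 1. Introduction

For an interval $I\neq\mathbb R$, let $P_n^1(I)$ be the cone of continuous functions on $I$ that are matrix monotone of order $n$. Let $P_n^2(I)$ be the cone of those that are matrix convex of order $n$. Then $P_\infty^k(I)=\bigcap_nP_n^k(I)$ consists of the operator monotone functions if $k=1$, and of the operator convex functions if $k=2$.

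### Previous results

Hansen, Ji and Tomiyama [HJT] proved Donoghue's assertion that $P_{n+1}^1\ne P_n^1$ for every $n$. Their example is not $(n+1)$-monotone on any subinterval. They also showed that all $n$-monotone functions are monotone on a C\*-algebra exactly when its irreducible representations have dimension at most $n$.

Nayak [N] related successive classes by a recursion. Osaka, Silvestrov and Tomiyama [OST] constructed large families of polynomials in the gaps from truncated moment problems. Hansen and Tomiyama [HT] studied the convex case. Heinävaara [H] characterized both classes by divided differences. Recently Kian [K] gave rational functions in the gaps with further properties. These gap examples depend on a sufficiently small interval or parameter, and the width of the gap is not estimated.

In the other direction, Ameur, Kaijser and Silvestrov [AKS], building on Sparr [S], showed that a positive $n$-monotone function on $(0,\infty)$ agrees with an operator monotone function at any $2n-1$ prescribed points. I know of no earlier rate for the uniform approximation of $P_n^k$ by $P_\infty^k$ on the whole interval.

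### New results

Throughout, $k\in\{1,2\}$, $n\ge2$, and $c,C$ denote positive absolute constants. Put
$$G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2},\qquad \beta=e^{8G/\pi}=10.3035\ldots$$
Let $\|\cdot\|$ be the supremum norm on $[-1,1]$. For the classes on $[-1,1]$ define
$$\delta_n^k=\sup_{f\in P_n^k,\ \|f\|\le1}\ \inf_{g\in P_{n+1}^k}\|f-g\|,\qquad 
\Delta_n^k=\sup_{f\in P_n^k,\ \|f\|\le1}\ \inf_{g\in P_{\infty}^k}\|f-g\|.$$
The existence of gaps is the statement $\delta_n^k>0$.

**Theorem 1 (width of the gaps).**
$$c\,n^{-3}\beta^{-n}\le\delta_n^k\le\Delta_n^k\le C\,n^{k+1}\beta^{-n}.$$
In particular, $\lim(\delta_n^k)^{1/n}=\lim(\Delta_n^k)^{1/n}=e^{-8G/\pi}$.

Each bound holds in a stronger form. The first strengthens the main theorem of [HJT].

**Theorem 2 (functions deep in the gap).** There is $f_n\in P_n^k([-1,1])$ with $\|f_n\|\le1$ such that:

1. $\|f_n-g\|\ge c\,n^{-3}\beta^{-n}$ for every $g\in P_{n+1}^k([-1,1])$.
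2. $f_n\notin P_{n+1}^k(J)$ for every nondegenerate subinterval $J$.
3. If $k=1$, there are real symmetric matrices $-1\le A\le B\le1$ of size $n+1$ such that $f_n(B)-f_n(A)$ has an eigenvalue at most $-c\,n^{-3}\beta^{-n}$.

**Theorem 3 (quantitative Loewner theorem).** Let $I\ne\mathbb R$ be any open interval. For every $f\in P_n^k(I)$ there is $g\in P_\infty^k(I)$ such that
$$|g^{(k)}(x)-f^{(k)}(x)|\le C\,n^{k+1}\beta^{-n}\,f^{(k)}(x)\qquad\text{for all }x\in I.$$
For each such $I$, the factor $Cn^{k+1}\beta^{-n}$ cannot be replaced by $cn^{-3}\beta^{-n}$, even if $g$ is only required to lie in $P^k_{n+1}(I)$.

No boundedness of $f$ is assumed in Theorem 3.

The C\*-algebraic theorem of [HJT] also becomes quantitative. For a unital C\*-algebra $\mathcal A$, let $e_n(\mathcal A)$ be the supremum of $\|(f(a)-f(b))_+\|$ over all $-1\le a\le b\le1$ in $\mathcal A$ and all $f\in P^1_n([-1,1])$ with $\|f\|\le1$.

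**Corollary 4.** If every irreducible representation of $\mathcal A$ has dimension at most $n$, then $e_n(\mathcal A)=0$. Otherwise
$$c\,n^{-3}\beta^{-n}\le e_n(\mathcal A)\le C\,n^2\beta^{-n}.$$

I do not determine the exact power of $n$ in these estimates.

The upper bound (Section 3) uses a rational partition of unity to split a positivity test of arbitrary order into tests of order $n$. The lower bound (Section 4) glues two rational functions in $P_\infty^k$ at a point where they agree to high order.

## 2. Preliminaries

Write $[x_0,\dots,x_l]_f$ for a divided difference and $T_l$ for the Chebyshev polynomial of degree $l$. Put
$$m=2n-2+k.$$
We use the following result of Heinävaara [H, Theorems 1.3 and 1.4, Corollary 1.6].

**Criterion.** *Let $I$ be open. Then $f\in P_n^k(I)$ if and only if*
$$[x_0,\dots,x_m]_{fq^2}\ge0\tag{1}$$
*for all distinct $x_0,\dots,x_m\in I$ and all real polynomials $q$ of degree at most $n-1$. Every such $f$ is of class $C^{m-2}$.*

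By continuity, (1) also characterizes the continuous members of $P_n^k$ on a closed interval. For smooth $f$ it extends to repeated nodes. It holds whenever each $(fq^2)^{(m-1)}$ is continuous and nondecreasing.

### Change of interval

Any two open intervals $J,I\ne\mathbb R$ are related by a bijection $\varphi:J\to I$ of the form $\varphi(t)=(a_1t+a_2)/j(t)$, where $j(t)=a_3t+a_4>0$ on $J$ and $a_1a_4-a_2a_3=1$. Since $\varphi(t)-\varphi(t')=(t-t')/(j(t)j(t'))$, we have
$$[t_0,\dots,t_l]_{j^{l-1}\,(h\circ\varphi)}=\frac{[\varphi(t_0),\dots,\varphi(t_l)]_h}{j(t_0)\cdots j(t_l)}.$$
Take $l=m$ and $h=fq^2$. The map $q\mapsto j^{n-1}(q\circ\varphi)$ is a bijection of the polynomials of degree at most $n-1$. Hence $f\mapsto j^{k-1}(f\circ\varphi)$ maps $P_n^k(I)$ onto $P_n^k(J)$. Taking $l=k$ and letting the nodes coalesce gives
$$\bigl(j^{k-1}(f\circ\varphi)\bigr)^{(k)}=j^{-k-1}\,(f^{(k)}\circ\varphi).$$
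So each assertion of Theorem 3 needs to be proved on only one interval.

### Two elementary lemmas

**Lemma 5.** If $\zeta_j\in[(j-1)\pi/N,\,j\pi/N]$ for $1\le j\le N$, then
$$e^{-\pi}\,2^{-N}\beta^{N/2}\le\prod_{j=1}^N(1+\sin\zeta_j)\le e^{\pi}\,2^{-N}\beta^{N/2}.$$

*Proof.* Integrating $\log(1+\cos t)=-\log2+2\sum_{l\ge1}(-1)^{l-1}l^{-1}\cos lt$ over $[0,\pi/2]$ gives
$$\frac1\pi\int_0^\pi\log(1+\sin t)\,dt=\frac{4G}\pi-\log2.$$
The integrand is 1-Lipschitz. So $\sum_j\log(1+\sin\zeta_j)$ differs from $N$ times this mean by at most $\pi$. ∎

**Lemma 6.** Let $f\in P_n^k([-1,1])$ and $g\in C^k(-1,1)$ satisfy $|g^{(k)}-f^{(k)}|\le\epsilon f^{(k)}$ on $(-1,1)$. After adding a polynomial of degree less than $k$, the function $g$ extends continuously to $[-1,1]$ and $\|g-f\|\le4\epsilon\|f\|$.

*Proof.* Give $g$ the same Taylor polynomial of degree $k-1$ at $0$ as $f$. Let $\tilde f$ be $f$ minus this polynomial. The integral form of Taylor's remainder gives the continuous extension and the bound $|g-f|\le\epsilon|\tilde f|$. If $k=1$, then $|\tilde f|\le2\|f\|$. If $k=2$, then
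$$0\le\tilde f(x)\le\tilde f(x)+\tilde f(-x)=f(x)+f(-x)-2f(0)\le4\|f\|.\qquad∎$$

## 3. The upper bound

We prove the first assertion of Theorem 3 on $I=(0,\infty)$. We may assume $n\ge7$, since for smaller $n$ we can enlarge $C$ and take $g=0$. Let $f\in P_n^k(I)$ and put
$$F=f^{(k)}/k!,\qquad K_x(s)=(s+x)^{-k-1}\quad(x>0).$$

### 3.1. A functional that is positive in low degree

In this subsection $f$ is smooth. Following the duality used in [S] and [H], consider the real rational functions of $s$ that vanish at infinity and have all their poles in $(-\infty,0)$. Define a linear functional $L$ on this space through partial fractions:
$$L\bigl((s+x)^{-j-1}\bigr)=(-1)^{k+j}f^{(j)}(x)/j!\qquad(x>0,\ j\ge0).$$
Then $L(K_x)=F(x)$. For $\deg h\le l$, with repeated nodes allowed,
$$L\left(\frac{h(s)}{\prod_{i=0}^l(s+x_i)}\right)=(-1)^{k+l}\,[x_0,\dots,x_l]_{f(x)h(-x)}.\tag{2}$$
Indeed, both sides depend only on finitely many derivatives of $f$ at the nodes, so we may take $f$ to be a polynomial. Then $L(R)$ is $(-1)^k$ times the sum of the residues of $R(s)f(-s)$, and (2) is the residue formula for divided differences.

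**Lemma 7.** Let $R,R'$ be $O(s^{-k-1})$ at infinity and have a common denominator of degree at most $m$ with only negative zeros.

* (a) If $R\ge0$ on $[0,\infty)$, then $L(R)\ge0$.
* (b) If $|R|\le R'$ on $[0,\infty)$, then $|L(R)|\le L(R')$.

*Proof.* For (a), write $R=h/\Omega$ with $\Omega=\prod_{i=1}^m(s+x_i)$ and $\deg h\le m-k-1=2n-3$. Since $h\ge0$ on $[0,\infty)$, it is a sum of terms $q^2$ and $sq^2$ with $\deg q\le n-2$. For such $q$ and every $x_0>0$, formulas (1) and (2) give
$$L(sq^2/\Omega)+x_0L(q^2/\Omega)=L\left(\frac{((s+x_0)q)^2}{(s+x_0)\Omega}\right)\ge0,$$
because $k+m$ is even. Letting $x_0\to0$ and $x_0\to\infty$ shows that $L(sq^2/\Omega)\geq 0$ and $L(q^2/\Omega)\ge0$. For (b), apply (a) to $R'\pm R$. ∎

Since $0\le K_v\le(1+x/v)^{k+1}K_x$ on $[0,\infty)$, Lemma 7 gives
$$0\le F(v)\le(1+x/v)^{k+1}F(x)\qquad(x,v>0).\tag{3}$$

### 3.2. A rational partition of unity

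Put $N=2n-13$ and $D=N+2k+4$. Then $N\ge1$ and
$$D+2k+1\le m.\tag{4}$$

**Lemma 8.** There are a number $\varepsilon\le Cn^{k+1}\beta^{-n}$ and a real rational function $\psi$ with denominator $(1+s)^D$ such that:

* (a) $\psi\ge0$ on $[0,\infty)$, $\psi(0)=\psi(\infty)=0$, and $\int_0^\infty\psi(s)\,ds/s=1$.
* (b) For each $x>0$ there is a real rational function $S_x=O(s^{-k-1})$ with denominator $(1+s)^D$ such that
$$|\psi K_x-S_x|\le E(x)K_1\quad\text{on }[0,\infty),\qquad\text{where } E(x)=\frac{\varepsilon\,x}{(1+x)^{k+3}}.$$

*Proof.* Let $\phi_j=(2j-1)\pi/(2N)$, $w_j=\tan(\phi_j/2)$ and $\Pi(w)=\prod_{j=1}^N(w_j+w)$. Define polynomials $X,Y$ of degree $N$ by
$$X(w^2)=\Pi(w)\Pi(-w),\qquad Y(w^2)=\tfrac12\bigl(\Pi(w)^2+\Pi(-w)^2\bigr).$$
The quotient $Y/X$ is a classical Chebyshev–Markov rational function. Comparing zeros and leading coefficients gives
$$X(s)=(1+s)^N\,T_N\!\left(\frac{1-s}{1+s}\right).$$
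Hence $|X(s)|\le(1+s)^N$ for $s\ge0$, and $\prod_j(1+w_j^2)=X(-1)=2^{2N-1}$. Since $(1+w_j)^2=(1+w_j^2)(1+\sin\phi_j)$, Lemma 5 yields
$$Y(1)\ge\tfrac12\Pi(1)^2\ge c\,2^N\beta^{N/2}.$$

Set
$$U=s^{k+2}Y,\qquad V=(1-s)^{k+4}X,\qquad Z=\int_0^\infty\frac{U(s)}{(1+s)^D}\frac{ds}s,\qquad \psi=\frac U{Z(1+s)^D}.$$
The coefficients of $Y$ are nonnegative, so (a) holds and $Y$ is increasing on $[0,\infty)$. Integrating only over $[1,1+1/N]$ gives
$$Z\ge cN^{-1}\beta^{N/2}.\tag{5}$$

Fix $x>0$. A point of the complex disc $|s+x|\le x/(2N)$ can be written as $s=w^2$ with $|\operatorname{Re}w|\le|w|/(2N)$. Then $|w_j\pm w|^2/(w_j^2+|w|^2)$ lies between $1-1/(2N)$ and $1+1/(2N)$. Therefore
$$\left|\frac{\Pi(w)}{\Pi(-w)}\right|^{\pm1}\le\left(\frac{2N+1}{2N-1}\right)^{N/2}\le e.$$
So on this disc $|Y/X|\le e$, and $U/V$ is analytic with $|U/V|\le Cx^{k+2}(1+x)^{-k-4}$.

Let $t_x$ be the Taylor polynomial of $U/V$ of degree $k$ at $-x$. For $s\ge0$, Cauchy's estimates give
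$$|t_x(s)|\le \frac{Cx^{k+2}}{(1+x)^{k+4}}\sum_{j=0}^k\left(\frac{2N(s+x)}{x}\right)^j\le CN^k\frac{x^2(s+x)^k}{(1+x)^{k+4}}.$$
The polynomial $U-Vt_x$ has degree at most $D$ and is divisible by $(s+x)^{k+1}$. Thus
$$S_x=\frac{U-Vt_x}{Z(1+s)^D(s+x)^{k+1}}$$
has the required form. For $s\ge0$ we have $|V(s)|\le(1+s)^{D-k}$ and $(1+s)/(s+x)\le(1+x)/x$. Hence
$$|\psi K_x-S_x|=\frac{|Vt_x|}{Z(1+s)^D(s+x)^{k+1}}\le\frac{CN^k}{Z}\,\frac{x}{(1+x)^{k+3}}\,K_1(s).$$
By (5), $N^k/Z\le Cn^{k+1}\beta^{-n}$. ∎

### 3.3. Approximate positivity in all degrees

**Proposition 9.** Let $f\in P_n^k((0,\infty))$. If a finite real linear combination $W=\sum_ic_iK_{x_i}$ is nonnegative on $[0,\infty)$, then
$$\sum_ic_iF(x_i)\ge-2\varepsilon\sum_i|c_i|F(x_i).\tag{6}$$

The number of points $x_i$ is unrestricted.

*Proof.* The averages $\int f(tx)\chi(t)\,dt$, where $\chi$ is a smooth probability density supported near $1$, are smooth members of $P_n^k$. Their $k$th derivatives converge pointwise to $f^{(k)}$ as the support shrinks. So we may assume that $f$ is smooth. The left side of (6) is then $L(W)$.

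Let $\Psi(s)=\int_0^s\psi(t)\,dt/t$. The integrand has denominator $(1+t)^D$ and is $O(t^{-2})$, so $\Psi$ is a polynomial in $(1+s)^{-1}$ of degree at most $D-1$. For $s>0$,
$$0\le\Psi(s)\le C's,\qquad 0\le1-\Psi(s)\le C'/s.$$
In this proof, constants $C'$ may depend on $n$, $f$ and $W$.

For $0<a<b$ we have
$$L(W)=L\bigl((1-\Psi(s/a))W\bigr)+\int_a^bL\bigl(\psi(s/v)W\bigr)\frac{dv}v+L\bigl(\Psi(s/b)W\bigr).\tag{7}$$
To see this, note that $\partial_v\Psi(s/v)=-\psi(s/v)/v$. Moreover $L$ commutes with $\partial_v$ on each function $(s+v)^{-j}K_x$, by (2) and the rule for differentiating a divided difference with respect to a node.

*The integral in (7).* Fix $v$. Put $S_i(s)=v^{-k-1}S_{x_i/v}(s/v)$ and $E_i=E(x_i/v)$. Rescaling Lemma 8(b) gives
$$|\psi(s/v)K_{x_i}-S_i|\le E_iK_v.$$
Both sides involve only the denominator $(s+v)^D(s+x_i)^{k+1}$. By (4) and Lemma 7(b),
$$|L(\psi(s/v)K_{x_i})-L(S_i)|\le E_iF(v).$$
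Next,
$$\sum_ic_iS_i+\sum_i|c_i|E_iK_v\ge\psi(s/v)W\ge0.$$
The left side has denominator $(s+v)^D$, however many points $x_i$ there are. So $L$ is nonnegative on it by Lemma 7(a). Combining these two facts and using (3),
$$L(\psi(s/v)W)\ge-2\sum_i|c_i|E_iF(v)\ge-2\varepsilon\sum_i|c_i|F(x_i)\,\frac{x_i/v}{(1+x_i/v)^2}.$$
The last fraction has integral $1$ against $dv/v$ on $(0,\infty)$. Hence the integral in (7) is at least the right side of (6).

*The two end terms in (7).* Let $\lambda_0=W(0)\ge0$ and $\lambda_\infty=\lim_{s\to\infty}W/K_1\ge0$. Then
$$W=\lambda_\infty K_1+\sum_ic_i(K_{x_i}-K_1)=\lambda_0K_1+\sum_ic_i(K_{x_i}-x_i^{-k-1}K_1).$$
We have $|K_{x_i}-K_1|\le C'K_1/s$ and $|K_{x_i}-x_i^{-k-1}K_1|\le C'sK_1$. Therefore
$$|\Psi(s/b)(K_{x_i}-K_1)|\le C'K_1/b,\qquad|(1-\Psi(s/a))(K_{x_i}-x_i^{-k-1}K_1)|\le C'aK_1.$$
Each of these inequalities involves a common denominator of degree $D-1+2(k+1)\le m$, so Lemma 7(b) applies. By Lemma 7(a), $L$ is nonnegative on $\Psi(s/b)K_1$ and on $(1-\Psi(s/a))K_1$. Thus the two end terms are at least $-C'a$ and $-C'/b$. Let $a\to0$ and $b\to\infty$. ∎

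### 3.4. Construction of the approximant

The functions $\kappa_x(s)=((s+1)/(s+x))^{k+1}$ are continuous on the compact interval $[0,\infty]$, and $\kappa_1=1$. Fix points $x_1=1,x_2,\dots,x_l$. The vectors $(\int\kappa_{x_i}\,d\sigma)_{i\le l}$, with $\sigma$ a finite positive measure on $[0,\infty]$, form a convex cone. The cone is closed because its first coordinate is the mass of $\sigma$.

This cone meets the box $\prod_i[(1-2\varepsilon)F(x_i),(1+2\varepsilon)F(x_i)]$. Otherwise, separation would give numbers $c_i$ with
$$\sum_i c_i\kappa_{x_i}\ge0\qquad\text{and}\qquad\sum_i c_iF(x_i)+2\varepsilon\sum_i|c_i|F(x_i)<0,$$
contradicting Proposition 9.

The positive measures of mass at most $(1+2\varepsilon)F(1)$ form a weak\* compact set. By the finite intersection property, a single measure $\sigma$ satisfies
$$\Bigl|\int\kappa_x\,d\sigma-F(x)\Bigr|\le2\varepsilon F(x)\qquad\text{for all }x>0.$$
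Put
$$g(x)=\int_{[0,\infty]}\frac{(s+1)(x-1)^k}{s+x}\,d\sigma(s).$$
Up to a polynomial of degree less than $k$, the integrand is a positive multiple of $(-1)^k/(s+x)$, or is $x^k$ when $s=\infty$. Hence $g\in P_\infty^k$. Since $g^{(k)}(x)/k!=\int\kappa_x\,d\sigma$, the first assertion of Theorem 3 follows. ∎

## 4. The lower bound: proof of Theorem 2

We now work on $[-1,1]$. Put
$$M=m+2=2n+k,\qquad\tau=\frac1{40M},\qquad\phi_j=\frac{(2j-1)\pi}{2n}\quad(1\le j\le n).$$

### 4.1. A quasi-Gaussian quadrature

Let $p=T_n+\tau T_{n-1}$. The sign of $p(\cos(j\pi/n))$ is $(-1)^j$. So the zeros of $p$ are $y_j=\cos\theta_j$ with $(j-1)\pi/n<\theta_j<j\pi/n$. From $|\cos n\theta_j|\le\tau$ we get
$$|\theta_j-\phi_j|\le2\tau/n.\tag{8}$$
The positive zeros are exactly the $y_j$ with $j\le n/2$. Only the case $n=2j-1$ needs comment: there $p(0)=(-1)^{j-1}\tau$, so $\theta_j>\pi/2$.

Let $d\varrho=dy/(\pi\sqrt{1-y^2})$. Let $\ell_j$ be the Lagrange basis polynomials for the nodes $y_j$, and let $\mu$ give mass $\int\ell_j\,d\varrho$ to $y_j$. The polynomial $p$ is $\varrho$-orthogonal to all polynomials of degree at most $n-2$. Division by $p$ therefore shows that $\mu$ and $\varrho$ have the same moments up to degree $2n-2$. In particular $\mu(\{y_j\})=\int\ell_j^2\,d\varrho>0$, and $\mu$ is a probability measure.

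The polynomial $pT_{n-1}$ has degree $2n-1$ and leading coefficient $2^{2n-3}$. Its $\mu$-integral is $0$ and its $\varrho$-integral is $\tau/2$. Hence
$$\int y^l\,d\mu=0\quad(l\text{ odd},\ l<2n-1),\qquad\int y^{2n-1}\,d\mu=-4\tau\,4^{-n}.\tag{9}$$

### 4.2. The function

Define
$$f(x)=x^k\int\frac{d\mu(y)}{1-|x|\,y}.$$
For $x\ge0$ and $x\le 0$ respectively, $f$ agrees with the rational functions $f_\pm(x)=x^k\int(1\mp xy)^{-1}d\mu(y)$. These have no poles in $[-1,1]$. By (9),
$$f_+(x)-f_-(x)=-8\tau\,4^{-n}x^{M-1}+O(x^M).\tag{10}$$
Thus $f\in C^m$.

Fejér's integral $\int\frac{1-T_l(y)}{1-y}\,d\varrho=l$ gives
$$\int\frac{d\mu}{1-y}=\frac1{p(1)}\int\frac{p(1)-p(y)}{1-y}\,d\varrho=\frac{n+\tau(n-1)}{1+\tau}\le n.$$
Since $t\mapsto\int(1-ty)^{-1}d\mu$ is convex on $[0,1]$ and equals $1$ at $t=0$, we get $\|f\|\le n$.

For a polynomial $h$ of degree at most $d$, write $h^*(y)=y^dh(1/y)$. Dividing $x^kh(x)$ by $1\mp xy$ and differentiating gives
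$$\frac{(fh)^{(d+k)}(x)}{(d+k)!}=\int\frac{h^*(y\operatorname{sgn}x)}{(1-|x|y)^{d+k+1}}\,d\mu(y)\qquad(x\ne0).\tag{11}$$
Take $h=q^2$ with $\deg q\le n-1$, and $d=2n-2$. Then $h^*$ is the square of a polynomial of degree at most $n-1$, and $\mu$ has $n$ atoms. So there is $\gamma_n>0$, independent of $q$, with
$$(fq^2)^{(m)}\ge\gamma_n\|q\|^2\quad\text{on }[-1,1].\tag{12}$$
By the Criterion, $f\in P_n^k([-1,1])$.

### 4.3. A negative divided difference

For $j\le n/2$ put $\zeta_j=\theta_j$ and $\zeta_{n+1-j}=\pi-\theta_j$. If $n$ is odd, put $\zeta_{(n+1)/2}=\pi/2$. By (8), $|\zeta_j-\phi_j|\le2\tau/n$ for all $j$. Let
$$\omega(y)=\prod_{j=1}^n(y-\cos\zeta_j),\qquad Q(x)=\prod_{j=1}^n(1-x\cos\zeta_j).$$
Then $\omega^2$ is even and vanishes at every positive atom of $\mu$. We claim that
$$\omega(y_j)^2\le80\,\tau^2\,4^{-n}\qquad(1\le j\le n).\tag{13}$$

To prove this, write each factor of $\omega(y_j)$ as
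$$\cos\theta_j-\cos\zeta_i=-2\sin\frac{\theta_j+\zeta_i}2\,\sin\frac{\theta_j-\zeta_i}2.$$
We have $|\sin((\theta_j-\zeta_j)/2)|\le2\tau/n$. Each of the other $2n-1$ sines differs by at most $2\tau/n$ from the corresponding $\sin((\phi_j\pm\phi_i)/2)$, whose modulus is at least $\sin(\pi/(2n))\ge1/n$. Also
$$\prod_{i\ne j}|\cos\phi_j-\cos\phi_i|=2^{1-n}|T_n'(\cos\phi_j)|=\frac{2^{1-n}n}{\sin\phi_j}.$$
Therefore
$$|\omega(y_j)|\le(1+2\tau)^{2n}\cdot2\sin\phi_j\cdot\frac{2\tau}n\cdot\frac{2^{1-n}n}{\sin\phi_j}\le8e^{1/20}\,\tau\,2^{-n},$$
which proves (13).

**Lemma 10.** If the nodes $-1\le x_0<\dots<x_M\le1$ are symmetric about $0$, then
$$[x_0,\dots,x_M]_{fQ^2}\le-\frac{4^{-n}}{20M^2}.$$

*Proof.* We use the Peano formula
$$[x_0,\dots,x_M]_h=\frac1{M!}\int \mathcal B\;dh^{(M-1)}.$$
Here the B-spline $\mathcal B$ is a continuous, log-concave probability density supported on $[x_0,x_M]$; see [CS]. By mollification, the formula remains valid when $h^{(M-1)}$ is piecewise smooth with a jump. For symmetric nodes $\mathcal B$ is even. It therefore attains its maximum at $0$, and $\mathcal B(0)\ge1/2$.

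Take $h=fQ^2$. For $x\ne0$, formula (11) with $d=2n$ gives
$$\frac{h^{(M)}(x)}{M!}=\int\frac{\omega(y)^2}{(1-|x|y)^{M+1}}\,d\mu(y)\le80\,\tau^24^{-n}.$$
The inequality follows from (13), because only atoms $y\le0$ contribute and for these the denominator is at least $1$.

By (10) and $Q(0)=1$, the function $h^{(M-1)}$ jumps by $-8\tau4^{-n}(M-1)!$ at $0$. Hence
$$[x_0,\dots,x_M]_h\le4^{-n}\left(80\tau^2-\frac{4\tau}M\right)=-\frac{4^{-n}}{20M^2}.\qquad∎$$

### 4.4. Choice of the nodes

For any function $g$ we have
$$[x_0,\dots,x_M]_{gQ^2}=\sum_{i=0}^Mc_i\,g(x_i),\qquad c_i=\frac{Q(x_i)^2}{\prod_{l\ne i}(x_i-x_l)}.$$
The sign of $c_i$ is $(-1)^{M-i}$. To make $\sum|c_i|$ small we use the classical Chebyshev–Markov–Bernstein construction of weighted extremal polynomials.

**Lemma 11.** There are symmetric nodes $-1=x_0<\dots<x_M=1$ for which $\sum_i|c_i|\le C\,4^{-n}\beta^n$.

*Proof.* Put $r_j=\cos\zeta_j/(1+\sin\zeta_j)\in(-1,1)$. Then $2/(1+r_j^2)=1+\sin\zeta_j$ and $2r_j/(1+r_j^2)=\cos\zeta_j$. Consider the Blaschke product of degree $M$
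$$b(w)=w^k\prod_{j=1}^n\left(\frac{w-r_j}{1-r_jw}\right)^2.$$
As $\theta$ runs from $0$ to $\pi$, the argument of $b(e^{i\theta})$ increases strictly from $0$ to $M\pi$. Let the $x_i$ be the $M+1$ values of $\cos\theta$ at which $b(e^{i\theta})=\pm1$. The value of $b$ corresponding to $x_i$ is $(-1)^{M-i}$. The set $\{r_j\}$ is symmetric, so $b(-\bar w)=(-1)^k\overline{b(w)}$ and the nodes are symmetric.

Let $\rho=\prod_j(1+r_j^2)$. For $w=e^{i\theta}$ we have $Q(\cos\theta)=\rho^{-1}w^{-n}\prod_j(1-r_jw)(w-r_j)$. Therefore
$$Q(\cos\theta)^2\,b(w)=\rho^{-2}\,w^{k-2n}\prod_j(w-r_j)^4.$$
This Laurent polynomial has real coefficients and exponents from $k-2n$ to $M$, and $|k-2n|<M$. So its real part is $\Theta(\cos\theta)$ for a polynomial $\Theta$ of degree $M$ with leading coefficient $2^{M-1}\rho^{-2}$. Since $\Theta(x_i)=(-1)^{M-i}Q(x_i)^2$,
$$\sum_i|c_i|=[x_0,\dots,x_M]_\Theta=2^{M-1}\rho^{-2}=2^{k-1}\prod_{j=1}^n(1+\sin\zeta_j)^2.$$
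Now apply Lemma 5. ∎

### 4.5. End of the proof of Theorem 2

With these nodes define
$$\Lambda(g)=\frac{\sum_ic_i\,g(x_i)}{\sum_i|c_i|}.$$
Then $|\Lambda(g)|\le\|g\|$. By the Criterion for order $n+1$, we have $\Lambda\ge0$ on $P_{n+1}^k([-1,1])$. Lemmas 10 and 11 give $\Lambda(f)\le-c\,n^{-2}\beta^{-n}$.

Let $u$ be an $m$-fold primitive of a bounded increasing function whose jumps are dense in $[-1,1]$. Put
$$f_n=\frac{f+\eta u}{2n}.$$
Almost everywhere, $|(uq^2)^{(m)}|$ is at most a constant times $\|q\|^2$, uniformly for $\deg q\le n-1$. So for small $\eta>0$, (12) shows that $f_n\in P_n^k([-1,1])$. For small $\eta$ we also have $\|f_n\|\le1$ and
$$\Lambda(f_n)\le-c\,n^{-3}\beta^{-n}.\tag{14}$$

*Assertion 1.* For $g\in P_{n+1}^k([-1,1])$ we have $\|g-f_n\|\ge\Lambda(g-f_n)\ge-\Lambda(f_n)$. Apply (14).

*Assertion 2.* By the Criterion, a function in $P_{n+1}^k(J)$ is $C^m$ in the interior of $J$. The function $f_n$ is not $C^m$ on any subinterval.

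*Assertion 3.* Let $k=1$, so $M=2n+1$. We realize $\Lambda$ by a rank-one perturbation, as in [H, Section 3]. Put
$$\alpha_0(z)=\prod_{i=0}^n(z-x_{2i}),\qquad\alpha_1(z)=\prod_{i=0}^n(z-x_{2i+1}),\qquad A=\operatorname{diag}(x_0,x_2,\dots,x_{2n}).$$
By interlacing, $\alpha_1/\alpha_0=1-\sum_iv_i^2/(z-x_{2i})$ with all $v_i>0$. Then $B=A+vv^T$ has characteristic polynomial $\alpha_1$, so $-1\le A\le B\le1$.

Since $\deg Q\le n$, partial fractions give a real vector $\xi$ with $\xi^T(z-A)^{-1}v=Q(z)/\alpha_0(z)$. The Sherman–Morrison formula yields
$$\xi^T\bigl((z-B)^{-1}-(z-A)^{-1}\bigr)\xi=\frac{Q(z)^2}{\alpha_0(z)\alpha_1(z)}=\sum_i\frac{c_i}{z-x_i}.$$
The spectra of $A$ and $B$ are disjoint. Comparing residues gives $\sum_i|c_i|=2\,\xi^T\xi$ and
$$\xi^T\bigl(f_n(B)-f_n(A)\bigr)\xi=\sum_ic_if_n(x_i)=2\Lambda(f_n)\,\xi^T\xi.$$
Together with (14), this proves assertion 3. ∎

## 5. The remaining proofs

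**Proof of Theorem 1.** The lower bound is Theorem 2(1). The middle inequality holds because $P_\infty^k\subset P^k_{n+1}$. The upper bound follows from the first assertion of Theorem 3 on $(-1,1)$ and Lemma 6. Here we use that adding a polynomial of degree less than $k$, and extending continuously to the endpoints, preserve all the classes. ∎

**Proof of the second assertion of Theorem 3.** Suppose $g\in P_{n+1}^k((-1,1))$ satisfies $|g^{(k)}-f_n^{(k)}|\le\epsilon f_n^{(k)}$. Lemma 6 and Theorem 2(1) give $4\epsilon\ge cn^{-3}\beta^{-n}$. The change of interval in Section 2 transfers this to every open interval $I\ne\mathbb R$. ∎

**Proof of Corollary 4.** The first assertion follows as in [HJT], because positivity can be tested in irreducible representations. If $g$ is operator monotone and $a\le b$, then $f(a)-f(b)\le2\|f-g\|$. Hence $e_n(\mathcal A)\le2\Delta_n^1$ for every $\mathcal A$.

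Suppose $\mathcal A$ has an irreducible representation of dimension greater than $n$. As in [HJT], Kadison's transitivity theorem gives a unital C\*-subalgebra with a surjective \*-homomorphism onto the $(n+1)\times(n+1)$ matrices. Take $A,B$ from Theorem 2(3), and lift $(1+A)/2$ and $(B-A)/2$ to positive elements $h_1,h_2$. Put
$$h=h_1+h_2,\qquad r=\max(h,1)^{-1/2},\qquad a=2rh_1r-1,\qquad b=2rhr-1.$$
Then $-1\le a\le b\le1$. The element $r$ maps to the identity, so $a$ and $b$ map to $A$ and $B$. Therefore
$$e_n(\mathcal A)\ge\|(f_n(a)-f_n(b))_+\|\ge\|(f_n(A)-f_n(B))_+\|\ge c\,n^{-3}\beta^{-n}.\qquad∎$$
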